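\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\title[Decay rates and singular continuous spectrum]{The decay rates that allow singular continuous spectrum for discrete Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We determine all nonincreasing sequences $w\to0$ such that the bound $V=O(w)$ excludes singular continuous spectrum for the half-line operator $(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n)$. In particular, the known sufficient condition $V(n)=O(n^{-1})$ can be weakened to an averaged condition along a subsequence. As conjectured by Liu, it cannot be weakened to $|V(n)|\le h(n)/(1+n)$ for any $h\to\infty$.
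\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the operator $H=H_0+V$ on $\ell^2(\Z^+)$ given by
\begin{equation}\label{op}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad u(0)=0,
\end{equation}
where $V$ is real and tends to zero. We ask which bounds on $|V|$ force $\sigma_{sc}(H)=\emptyset$.

Square summable potentials preserve the absolutely continuous spectrum \cite{DK,KS}. Singular continuous spectrum can be embedded in it, as Denisov \cite{Den} showed in the continuum and Killip and Simon \cite{KS} showed for Jacobi matrices. Remling \cite{Rem} excluded such spectrum for $V(n)=o(n^{-1})$. In the continuum, Kiselev \cite{Kis} excluded it for $V(x)=O(x^{-1})$ and constructed it under the bound $h(x)/(1+x)$, for any $h\to\infty$. Damanik \cite{Dam} adapted the absence proof to Verblunsky coefficients with $\sum_{l\le n}l|\alpha_l|^2=O(\log n)$. For \eqref{op}, Liu \cite{Liu} proved that $V(n)=O(n^{-1})$ implies $\sigma_{sc}(H)=\emptyset$, and conjectured that this rate is sharp. The sharp constants for a single embedded eigenvalue are now known \cite{Liu2,CLL}.

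These absence theorems compare $V$ with the Coulomb rate on all large scales. We give a necessary and sufficient condition that applies to every monotone rate. An \emph{envelope} is a positive nonincreasing sequence $w(n)\to0$. We call it \emph{slow} if there is a nonincreasing sequence $\epsilon_n\to0$ such that
\begin{equation}\label{slow}
X_n:=\sum_{l=1}^n\epsilon_lw(l)\to\infty
\qquad\text{and}\qquad
\sup_n\frac{\epsilon_ne^{-X_n}}{w(n)}<\infty .
\end{equation}
This property is unchanged if $w$ is multiplied by a positive constant.

\begin{theorem}\label{main}
Let $w$ be an envelope.
\begin{enumerate}[(i)]
\item If $w$ is not slow, then $\sigma_{sc}(H_0+V)=\emptyset$ for every $V=O(w)$.
\item If $w$ is slow, then there is $V\in\ell^2$ with $V=o(w)$ and $\sigma_{sc}(H_0+V)\neq\emptyset$.
\end{enumerate}
\end{theorem}

The envelope $1/n$ is not slow. Indeed, for it $X_n=o(\log n)$, so the second condition in \eqref{slow} gives $\epsilon_n\le n^{-1+o(1)}$, and then $X_n$ is bounded. Thus (i) contains the theorem of \cite{Liu}. Every envelope outside $\ell^2$ is slow, as one sees by taking $\epsilon=w$.

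We also prove an explicit test in each direction. The first needs no monotonicity. Put
\[
W(n)=\sum_{l=1}^nw(l),\qquad
W_V(n)=\sum_{k\ge0}\Big(2^k\sum_{2^k\le l<2^{k+1},\ l\le n}V(l)^2\Big)^{1/2}.
\]
If $|V|\le w$ for an envelope $w$, then $W_V\le2W$.

\begin{theorem}\label{absence}
Let $V\in\ell^2$. Suppose that for some $c>0$,
\[
\sum_{l>n}V(l)^2\le e^{-cW_V(n)}\quad\text{for infinitely many }n.
\]
Then $\sigma_{sc}(H_0+V)=\emptyset$.
\end{theorem}

This covers the condition $\sum_{l\le n}lV(l)^2=O(\log n)$, under which $W_V(n)=O(\log n)$ and the tail is $O(n^{-1}\log n)$. It also covers envelopes that are at times far above $1/n$. Given any $f(n)\to0$, let $L_0=0$ and set $w=(t_j/L_j)^{1/2}$ on $(L_{j-1},L_j]$, where $t_j=2^{-j}e^{-W(L_{j-1})}$ and $L_j>L_{j-1}$ is so large that $f(L_j)^2\le t_j$. Then $w(n)\ge f(n)/\sqrt n$ infinitely often, and Theorem \ref{absence} applies to every $V=O(w)$.

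\begin{theorem}\label{presence}
Let $w\in\ell^2$ be an envelope with $W(n)/\log n\to\infty$. Then there is $V$ with $|V(n)|\le w(n)$ for all $n$ and $\sigma_{sc}(H_0+V)\ne\emptyset$.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item For every positive $h(n)\to\infty$ there is $V$ with $|V(n)|\le h(n)/(1+n)$ and $\sigma_{sc}(H_0+V)\ne\emptyset$.
\item Let $w$ be an envelope with $w(n)=O(n^{-a})$ for some $a>1/2$. Then $\sigma_{sc}(H_0+V)=\emptyset$ for all $V=O(w)$ if and only if $\liminf W(n)/\log n<\infty$.
\end{enumerate}
\end{corollary}

Part (i) is Liu's conjecture. It follows from Theorem \ref{presence} with $w(n)=\min\{n^{-2/3},\min_{l\le n}h(l)/(1+l)\}$, since $nw(n)\to\infty$. Part (ii) follows at once from Theorems \ref{absence} and \ref{presence}.

Our absence proofs do not use the almost orthogonality and dimension estimates of \cite{Kis,Dam,Liu}. They track the norm of the singular continuous part of $\delta_n$, and estimate it from both sides by the sum rules of \cite{DK,KS}. The upper estimate has a classical counterpart on the unit circle \cite[Section 2.4]{Sim}.

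Theorem \ref{presence} rests on Kiselev's idea of splitting eigenvalues repeatedly, and the system \eqref{sysR}--\eqref{sysD} is a discrete version of his. He remarks in the preprint version of \cite{Kis} that his method extends to the lattice; we know of no published proof. We add a shooting argument that works under irregular envelopes.

Some slow envelopes admit no embedded eigenvalues at all for $V=o(w)$. For them we use a random potential whose frequencies are adapted, block by block, to the current spectral measure. The averaging over the Pr\"ufer phase in that construction is in the spirit of \cite{Pea,KLS}.

\section{Preliminaries}

Let $\mu$ be the spectral measure of $H$ and the cyclic vector $\delta_1$. Let $u$ solve $Hu=Eu$ with $u(0)=0$, $u(1)=1$. The spectral measure of $\delta_n$ is $u(n)^2d\mu$, and an eigenvalue has $\mu$-mass $\|u\|^{-2}$. If uniformly bounded potentials converge pointwise, their spectral measures converge weakly.

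The spectrum outside $[-2,2]$ is discrete, so $\mu_{sc}$ lives on $(-2,2)$. There we write $E=2\cos\kappa$ with $\kappa\in(0,\pi)$, and use this map to identify sets and measures. Throughout, $I\subset(0,\pi)$ is a compact interval, and $I'\subset(0,\pi)$ is a compact interval containing $I$ in its interior. Positive constants $C,c$ may depend on $I$ and may change from line to line.

We use Pr\"ufer variables (cf.\ \cite{KLS}) in the complex form
\[
Z(n)=u(n+1)-e^{-i\kappa}u(n)=R(n)e^{i\theta(n)}.
\]
Then $Z(0)=1$, $u(n)=\Im Z(n)/\sin\kappa$ and $R(n)^2\le2u(n)^2+2u(n+1)^2$. The eigenvalue equation becomes
\begin{equation}\label{rec}
e^{-in\kappa}Z(n)=(1+V(n)\cN_n)\big(e^{-i(n-1)\kappa}Z(n-1)\big),\qquad
\cN_nz=\frac{i(z-e^{-2in\kappa}\bar z)}{2\sin\kappa}.
\end{equation}
For an interval $J$ of integers, let $U_J(\kappa)$ be the ordered product of the real linear maps $1+V(n)\cN_n$, $n\in J$. It has determinant one, so
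\[
U_Jz=a_Jz+b_J\bar z,\qquad |a_J|^2-|b_J|^2=1,\qquad \|U_J\|=\|U_J^{-1}\|=|a_J|+|b_J|.
\]
Translating the potential by $t$ sites multiplies $b_J$ by $e^{-2it\kappa}$ and leaves $a_J$ unchanged. On $I$ we have the trivial bound
\begin{equation}\label{triv}
\log\|U_J\|\le C\sum_{n\in J}|V(n)|.
\end{equation}

Let $\mu_n$ be the spectral measure for the potential $V\chi_{[1,n]}$. In particular, $d\mu_0=\frac2\pi\sin^2\kappa\,d\kappa$.

\begin{lemma}[{\cite[Lemma 3.2]{Liu}}]\label{density}
On $(-2,2)$, $d\mu_n=R(n)^{-2}d\mu_0$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 5]{KS}}]\label{sumrule}
If $V\in\ell^2$ and $d\mu_{ac}=f\,d\mu_0$, then $-\int\log f\,d\mu_0\le\frac12\sum_nV(n)^2$.
\end{lemma}

Since $\int f\,d\mu_0\le1$, the same bound holds for the integral of the nonnegative function $f-1-\log f$. Hence
\begin{equation}\label{small}
\mu_0\{f<1/2\}\le C\sum_nV(n)^2.
\end{equation}
We also need the inequality of Deift and Killip \cite{DK},
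\begin{equation}\label{DK}
\int\log(1+|b_J|^2)\,d\mu_0\le\frac12\sum_{n\in J}V(n)^2.
\end{equation}
To obtain it, apply the two lemmas to the translates of $V\chi_J$. This bounds $\int\log|a_J+b_Je^{-2it\kappa}|^2d\mu_0$ by the right side. Expand the logarithm in powers of $b_J/a_J$; the series is dominated by the integrable function $2\log(2|a_J|^2)$. Now let $t\to\infty$ and use the Riemann--Lebesgue lemma.

\begin{lemma}[{Maurey--Pisier, \cite[Chapter 2]{Pis}}]\label{gauss}
Let $g$ be a standard Gaussian vector in $\R^d$ and let $\Psi:\R^d\to\R$ be smooth with bounded gradient. For $p\ge2$,
\[
\|\Psi(g)-\EE\Psi(g)\|_{L^p}\le C\sqrt p\,\big\|\,|\nabla\Psi(g)|\,\big\|_{L^p},
\]
where $C$ is an absolute constant.
\end{lemma}

\section{Technical lemmas}

The first three lemmas serve the absence results. In them $V\in\ell^2$, and the constants depend only on $I$ and an upper bound for $\|V\|_2$.

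\begin{lemma}\label{UI}
Let $\tau$ be the spectral measure of $\delta_n$ and $\sigma=\sum_{l>n}V(l)^2$. Then $\tau(B)\le C|B|+C\sigma^{1/6}$ for all Borel sets $B\subset I$.
\end{lemma}

\begin{proof}
We work in the variable $E$ and may assume $\sigma\le1$. The function $G(z)=\int(x-z)^{-1}d\tau(x)$ satisfies
\[
-1/G=z-V(n)+m_-+m_+,
\]
where $m_\pm$ are the Weyl functions of the parts of $H$ to the right and left of $n$. Hence $|G|\le1/\Im m_+$ in the upper half plane. Apply \eqref{small} to $V(n+\cdot)$, for which $\Im m_+(E+i0)=f\sin\kappa$. We get a Borel set $\Omega\subset I'$ with $|I'\setminus\Omega|\le C\sigma$ on which $G(E+i0)$ exists and is bounded by $C$. On $\Omega$ we have $d\tau=\pi^{-1}\Im G\,dE$.

For $0<s\le1$ define $G_s$ by $-1/G_s=-1/G+is$. Then
\[
|G_s|\le\min\{|G|,1/s\},\qquad |G-G_s|\le s|G|^2.
\]
So $G_s$ is a bounded Herglotz function, asymptotic to $-1/z$. It is therefore the Borel transform of an absolutely continuous probability measure $\tau_s$.

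Fix a Lipschitz function $\chi$ with $\chi_I\le\chi\le\chi_{I'}$, and let $P_y$ be the Poisson kernel. We have $\|\chi-P_y*\chi\|_\infty\le C\sqrt y$, and $|G-G_s|\le s/y^2$ on $\Im z=y$. Taking $y=s^{2/5}$ gives $|\int\chi\,d(\tau-\tau_s)|\le Cs^{1/5}$. Also
\[
\int\chi\,d\tau_s\le\int_\Omega\chi\,d\tau+Cs+C\sigma/s.
\]
Thus $\tau(I\setminus\Omega)\le Cs^{1/5}+C\sigma/s$. Take $s=\sigma^{5/6}$, or let $s\to0$ if $\sigma=0$.
\end{proof}

\begin{lemma}\label{spread}
Let $d\rho_n=R(n)^2d\mu$ on $I$, where $n\ge0$. For every integer $L\ge1$ there is a Borel set $B\subset I$ such that
\[
\rho_n(B)\le C\Big(\sum_{n<l\le n+L}V(l)^2\Big)^{1/6},\qquad
\rho_n(K\setminus B)\le C\Big(|K|+\frac1L\Big)
\]
for all intervals $K\subset I$.
\end{lemma}

\begin{proof}
Again we use the variable $E$. Let $\sigma$ be the sum in the statement. Let $\tau$ be the sum of the spectral measures of $\delta_n$ and $\delta_{n+1}$ (with $\delta_0=0$), so $\rho_n\le2\tau$. Let $\tilde\tau$ be the same measure for the potential $V\chi_{[1,n+L]}$. The moments of $\tau$ and $\tilde\tau$ agree up to order $2L$.

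Let $d\in\{L,L+1\}$ be odd, let $T_d$ be the Chebyshev polynomial, and put $D=\|V\|_2+5$. The polynomial $p(x)=(T_d(x/D)/(dx/D))^2$ has degree at most $2L$. It is at least $1/2$ for $|x|\le1/(2L)$, and at most $C/(1+L^2x^2)$ for $|x|\le D$.

Among the intervals $[j/L,(j+1)/L)$ that meet $I$, take those with $\tau$-mass greater than $C_*/L$. Let $x_1,\dots,x_M$ be their centers and $B'$ their union. On the supports of $\tau$ and $\tilde\tau$, the polynomial $P(x)=\sum_jp(x-x_j)$ is bounded by $C$, and by $CM/L^2$ outside $I'$. Moreover $\int_{I'}P\,dE\le CM/L$. Lemma \ref{UI}, applied to the level sets of $P$ in $I'$, gives
\[
\tau(B')\le2\int P\,d\tau=2\int P\,d\tilde\tau\le\frac{CM}L+C\sigma^{1/6}\le\frac C{C_*}\tau(B')+C\sigma^{1/6}.
\]
Choose $C_*=2C$ and $B=B'\cap I$.
\end{proof}

\begin{lemma}\label{transfer}
Let $J$ be an interval of $\ell$ integers, $h=(\ell\sum_JV(n)^2)^{1/2}$ and $\epsilon>0$. Let $\nu$ be a probability measure on $I$ giving mass at most $\epsilon^2$ to every interval of length $(1+\epsilon h)/\ell$. Then
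\[
\int\log\|U_J\|\,d\nu\le C(\epsilon h+\ell^{-1/6}).
\]
\end{lemma}

\begin{proof}
Let $\sigma=\sum_JV(n)^2$, and let $\omega(y)$ be the largest $\nu$-mass of an interval of length $y$. We first prove, for any $J$ and any probability measure $\nu$ on $I$, the Plancherel--P\'olya type bound
\begin{equation}\label{PP}
\int\log(1+|b_J|^2)\,d\nu\le C\ell\sigma\,\omega(1/\ell)+C(\sigma/\ell)^{1/3}.
\end{equation}
We may take $J=[1,\ell]$. Any real solution has $u(0)=\Im Z(0)/\sin\kappa$ and $u(1)=\Im(e^{i\kappa}Z(0))/\sin\kappa$, and the usual transfer matrix is a polynomial of degree $\ell$ in $E$. So $B(\kappa)=b_J(\kappa)\sin\kappa$ is a trigonometric polynomial of degree at most $4\ell$, bounded by $C^\ell$ on $\R$.

The function $\Phi=\log(1+|B|^2)$ is subharmonic on $\C$, and even and $2\pi$-periodic on $\R$. By \eqref{DK}, $\int_{I'}\Phi\le C\sigma$. Using $\Phi\le C\ell$ within distance $(\sigma/\ell)^{1/3}$ of $\{0,\pi\}$ and \eqref{DK} elsewhere, we get $\int_0^\pi\Phi\le C\ell(\sigma/\ell)^{1/3}$.

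In the half plane $\pm\Im\kappa>0$, the function $\log(1+|e^{\pm4i\ell\kappa}B|^2)$ is bounded and subharmonic. Hence $\Phi(x+iy)\le e^8(P_{|y|}*\Phi)(x)$ for $0<|y|\le1/\ell$. Averaging over the disc of radius $1/\ell$ about $\kappa\in I$ yields
\[
\Phi(\kappa)\le C\int_\R\frac{\ell\,\Phi(t)\,dt}{1+\ell^2(t-\kappa)^2}
\le C\int_{I'}\frac{\ell\,\Phi(t)\,dt}{1+\ell^2(t-\kappa)^2}+\frac C\ell\int_0^\pi\Phi .
\]
Since $\log(1+|b_J|^2)\le C\Phi$ on $I$, integration against $\nu$ gives \eqref{PP}.

If $\epsilon h\ge\ell$, the lemma follows from \eqref{triv}. Otherwise divide $J$ into $q=\lfloor\epsilon h\rfloor+1$ intervals $J_j$ of lengths $\ell_j\in[\ell/(2q),2\ell/q]$. Then $\omega(1/\ell_j)\le2\epsilon^2$. Put $\sigma_j=\sum_{J_j}V(n)^2$ and $s_j=\epsilon^2\ell_j\sigma_j$. We have $\log\|U\|\le C(t+\sqrt t)$ with $t=\log(1+|b|^2)$. So \eqref{PP} and Jensen's inequality give
\[
\int\log\|U_J\|\,d\nu\le C\sum_{j=1}^q\big(s_j+\sqrt{s_j}+(\sigma_j/\ell_j)^{1/6}\big).
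\]
As $\sum s_j\le2\epsilon^2h^2/q$, both $\sum s_j$ and $\sum\sqrt{s_j}$ are at most $2\epsilon h$. By concavity, the last terms add up to at most $q(2\sigma/\ell)^{1/6}\le C(1+\epsilon h)\ell^{-1/6}$.
\end{proof}

For the next lemma, let $w$ be as in Theorem \ref{presence}. Since $W(n+\lfloor1/w(n)\rfloor)\le W(n)+1$, we have
\begin{equation}\label{wfacts}
\log n+\log\frac1{w(n)}=o(W(n)),\qquad \sum_ne^{-cW(n)}<\infty\quad\text{for all }c>0.
\end{equation}
Let $\cK\subset(0,\pi/2)$ be finite. We call $(V,\cK)$ \emph{admissible} if $|V|\le w$ and there are $C,c>0$ with $R(n,\kappa)\le Ce^{-cW(n)}$ for all $n$ and all $\kappa\in\cK$. Each point of $\cK$ then corresponds to an eigenvalue.

\begin{lemma}\label{split}
Let $(V,\cK)$ be admissible, $\kappa_-\in\cK$ and $\eta>0$. If $n_0$ is large enough, and then $\delta>0$ is small enough, the following holds with $\kappa_+=\kappa_-+\delta$. There is an admissible pair $(\tilde V,\cK\cup\{\kappa_+\})$ with $\tilde V=V$ on $[1,n_0]$ whose solutions satisfy
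\[
\|\tilde u(\cdot,\kappa_\pm)\|^2\le2(1+\eta)\|u(\cdot,\kappa_-)\|^2,\qquad
\|\tilde u(\cdot,\kappa)\|^2\le(1+\eta)\|u(\cdot,\kappa)\|^2
\]
for $\kappa\in\cK\setminus\{\kappa_-\}$.
\end{lemma}

\begin{proof}
Constants may depend on $w,V,\cK$, but not on $n_0$ or $\delta$. We write $o(1)$ for a quantity that vanishes when first $\delta\to0$ and then $n_0\to\infty$. Subscripts $\pm$ refer to the potential $\tilde V$ at $\kappa_\pm$.

\emph{Step 1: control on short blocks.} Let $p=2\#\cK+1$ and $n_j=n_0+jp$. Suppose $\tilde V$ takes small values $v_1,\dots,v_p$ with zero sum on $(n_j,n_{j+1}]$, and put
\[
\beta(\kappa)=\frac i{2\sin\kappa}\sum_{l=1}^pv_le^{-2il\kappa}.
\]
By \eqref{rec},
\[
\log Z(n_{j+1})-\log Z(n_j)=ip\kappa-\beta(\kappa)e^{-2i\theta(n_j)}+\mathcal E(v,\kappa,\theta(n_j)).
\]
Here $\mathcal E$ is $\pi$-periodic in $\theta$, and $\mathcal E$, $\partial_\kappa\mathcal E$, $\partial_\theta\mathcal E$ are $O(|v|^2)$.

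The $p$ numbers $1$ and $e^{\pm2i\kappa}$, $\kappa\in\cK$, are distinct. By the Vandermonde determinant, any complex values $\beta(\kappa)$, $\kappa\in\cK$, come from a unique real $v$ with zero sum. Let $\gamma_j=c_1w(n_{j+1})$, with $c_1$ so small that $\max_\cK|\beta|\le\gamma_j$ implies $\max|v_l|\le w(n_{j+1})$. Put
\[
\Gamma_j=\sum_{0\le l<j}\gamma_l=\frac{c_1}p\big(W(n_j)-W(n_0)\big)+O(1).
\]

For $\kappa\in\cK\setminus\{\kappa_-\}$ we prescribe
\begin{equation}\label{damp}
\beta(\kappa)=\gamma_je^{2i\theta(n_j,\kappa)}.
\end{equation}
Then $R(n_j)\le R(n_0)e^{-\Gamma_j/2}\le Ce^{-cW(n_j)}$. By \eqref{wfacts}, this proves the assertions about these $\kappa$.

At $\kappa_-$ we prescribe $\beta(\kappa_-)=g_je^{i\theta_+(n_j)+i\theta_-(n_j)}$, with $g_j\in[-\gamma_j,\gamma_j]$ to be chosen. Then $\beta(\kappa_+)=\beta(\kappa_-)+O(\delta\gamma_j)$. With $\Delta_j=\theta_+(n_j)-\theta_-(n_j)$ we obtain
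\begin{align}
\log R_\pm(n_{j+1})-\log R_\pm(n_j)&=-g_j\cos\Delta_j+O(\gamma_j^2+\delta\gamma_j),\label{sysR}\\
\Delta_{j+1}-\Delta_j&=p\delta(1+O(\gamma_j))+(2g_j+O(\gamma_j^2))\sin\Delta_j.\label{sysD}
\end{align}
Green's formula gives, at every site $n$,
\begin{equation}\label{wronsk}
R_+R_-\sin(\theta_+-\theta_-)=(E_--E_+)\sin\kappa_-\sum_{l\le n}u_+(l)u_-(l)+O(\delta R_+R_-).
\end{equation}
At $n=n_0$ the first term on the right is positive and dominates, because $R_\pm(n_0)=o(1)$. So we may take $0<\Delta_0<\pi/4$.

\emph{Step 2: choice of $g_j$.} Let $m$ be the first index with $\gamma_m<p\delta$. By \eqref{wfacts}, $\Gamma_m/\log(1/\delta)\to\infty$ as $\delta\to0$. For $t\in[-1,m]$ and $j<m$ set
\[
g_j=\gamma_j\max\{-1,\min\{1,t-j\}\}.
\]
All steps in \eqref{sysD} are small, and for $j<m$ it has the following consequences.
\begin{enumerate}[(a)]
\item $\Delta_j$ stays positive, and $\Delta_j\ge\pi$ implies $\Delta_{j+1}>\pi$.
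\item If $g_j=-\gamma_j$ and $\Delta_j\le2\pi/3$, then $\Delta_{j+1}\le2\pi/3$. Indeed, $p\delta\le\gamma_j$, so the step is negative on $[\pi/3,2\pi/3]$.
\item If $g_j=\gamma_j$ and $\Delta_j\le\pi$, then $\delta+\gamma_j\sin\Delta_j\le\Delta_{j+1}-\Delta_j\le C(\delta+\sin\Delta_j)$.
\end{enumerate}
By (c), if $j\le m$, $\Delta_j\le\pi$ and $g_l=\gamma_l$ for all $l<j$, then
\begin{equation}\label{cross}
\Gamma_j\le C\int_0^\pi\frac{dx}{\delta+\sin x}\le C\log\frac1\delta .
\end{equation}
So $t=m$ gives $\Delta_m>\pi$, while $t=-1$ gives $\Delta_m\le2\pi/3$ by (b). By continuity we can fix $t$ with $\Delta_m=\pi$.

Let $j_1=\lceil t\rceil+1$. By (a) and \eqref{cross}, $0<\Delta_j<\pi$ for $j<m$, and $\Gamma_{j_1}\le C\log(1/\delta)$. By (b), for $j_1\le j<m$ we have $\Delta_j>2\pi/3$, and hence $g_j\cos\Delta_j\ge\gamma_j/2$.

For $j\ge m$ set $g_j=\frac14\gamma_j\cos\Delta_j$. The steps in \eqref{sysD} now lie in $[p\delta/2,2p\delta]$. On any $\lceil4\pi/(p\delta)\rceil$ consecutive indices, $\cos^2\Delta_j$ therefore has average at least $c$, while the sum of the $\gamma_j$ is at most $C$. As $\gamma_j$ is monotone, $\sum_{m\le l<j}g_l\cos\Delta_l\ge c(\Gamma_j-\Gamma_m)-C$. Altogether, \eqref{sysR} yields
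\begin{equation}\label{decay}
R_\pm(n_j)\le\delta^{-C}e^{-c\Gamma_j}\qquad(j\ge0).
\end{equation}
Thus the new pair is admissible.

\emph{Step 3: the norms.} Let $Q=\|u(\cdot,\kappa_-)\|^2$ and $M=\|u_+\|^2+\|u_-\|^2\ge2$. Let $j_0$ be the first index with $\Delta_{j_0}>\pi/2$. Since $\Delta_{j_1}>2\pi/3$ and the steps are small, $g_j=\gamma_j$ for $j<j_0$, and $\Delta_j\in(\pi/2,\pi]$ for $j_0\le j\le m$. By (c), the $\gamma_j$ with $j<j_0$ and $\Delta_j\ge\pi/3$ have bounded sum. So for $j\le j_0$,
\[
R_\pm(n_j)\le CR_\pm(n_0)e^{-\Gamma_j/3}\le Ce^{-cW(n_j)}.
\]
It follows that the sums of $u_+^2$, $u_-^2$ and $u_+u_-$ over $n\le n_{j_0}$ all equal $Q+o(1)$.

By \eqref{decay} and \eqref{wfacts}, there is $j_2>j_1$ with $\Gamma_{j_2}\le C\log(1/\delta)$ and $\sum_{n>n_{j_2}}R_\pm(n)^2=o(1)$. For small $\delta$ we have $j_2<m$ and $n_{j_2}\le\delta^{-1/2}$. Let $n_{j_0}<n\le n_{j_2}$. Then $R_+/R_-=1+o(1)$ by \eqref{sysR}, since $\sum\gamma_j^2+\delta\Gamma_{j_2}=o(1)$. Also $\cos(\theta_+-\theta_-)\le1/2$. Using \eqref{wronsk}, we get
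\[
|Z_++Z_-|^2\le(R_+-R_-)^2+4R_+R_-\sin^2(\theta_+-\theta_-)\le o(1)R_-^2+C\delta M.
\]
Summation gives $\sum_{n>n_{j_0}}(u_++u_-)^2=o(1)M$. The eigenvectors $u_\pm$ are orthogonal, so $\sum_{n>n_{j_0}}u_+u_-=-Q+o(1)$. By Cauchy--Schwarz, $\sum_{n>n_{j_0}}u_\pm^2=Q+o(1)M$. Hence $\|u_\pm\|^2=2Q+o(1)M$, and therefore $\|u_\pm\|^2=2Q+o(1)$.
\end{proof}

The last three lemmas serve the random construction. In them $I=[1,2]$ and the constants are absolute.

\begin{lemma}\label{noise}
There is $x_0\in(0,1)$ with the following property. Let $\ell$ be a power of $2$, let $0<x\le x_0$, and let $S\subset I$ be covered by $N\ge1$ intervals of length $1/\ell$. Then there is a random potential $v$ on $[1,\ell]$, with $|v|\le\sqrt{2xN}/\ell$, such that for all $\kappa\in S$ and $t\ge2$,
\begin{equation}\label{noise1}
\PP\Big(\max_{n\le\ell}\|U_{[1,n]}\|>t\Big)\le Cxt^{-5},\qquad
\EE\min\{|b_{[1,\ell]}|^2,1\}\ge cx .
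\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the potential.} Let $\kappa_1,\dots,\kappa_N$ be the centers of the intervals. With $r=e^{-1/\ell}$, put
\[
F(z)=\frac1\ell\sum_{j=1}^N\sum_\pm\frac{1+re^{\pm2i\kappa_j}z}{1-re^{\pm2i\kappa_j}z},\qquad
f=\frac F{1+F}=\sum_{m\ge0}f_mz^m.
\]
The $f_m$ are real, and $0<f_0\le\min\{1,2N/\ell\}$. On the closed unit disc $\Re F>0$, so $|f|\le1$ and $\Re f\ge\Re F/(1+\Re F)$. In particular, $\Re f(e^{i\phi})\ge c$ if $|\phi-2\kappa|\le1/\ell$ for some $\kappa\in S$.

Let $\zeta_n$ be the real centered stationary Gaussian sequence with spectral density $\Re f$ with respect to $d\phi/2\pi$. Its covariance is $\mathsf c(0)=f_0$ and $\mathsf c(m)=f_{|m|}/2$ for $m\ne0$. Its covariance operator has norm at most one. Define
\[
\xi_n=\sqrt{f_0}\,\sin(\zeta_n/\sqrt{f_0}),\qquad v(n)=\sqrt{x/\ell}\;\xi_n .
\]
Then $|v|\le\min\{\sqrt x,\sqrt{2xN}/\ell\}$. The covariance of $\xi$ is
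\[
\EE\xi_0\xi_m=e^{-1}f_0\sinh(\mathsf c(m)/f_0)=\mathsf c(m)\hat\lambda(m),\qquad
\lambda=e^{-1}\sum_{j\ge0}\frac{\lambda_0^{*2j}}{(2j+1)!},
\]
where $\lambda_0$ is the probability measure $\Re f\,d\phi/(2\pi f_0)$. The positive measure $\lambda$ has mass at most one and an atom of mass $e^{-1}$ at $0$. So $\xi$ has spectral density at least $e^{-1}\Re f$, and
\begin{equation}\label{symbol}
\Big|\sum_{m\ge1}e^{im\phi}\,\EE\xi_0\xi_m\Big|=\tfrac12|\lambda*(f-f_0)|\le1 .
\end{equation}

\emph{Step 2: the first two orders.} Fix $\kappa\in S$. For an interval $J\subset[1,\ell]$ put $x_J=x|J|/\ell$ and
\[
L_J=\sum_{n\in J}v(n)\cN_n,\qquad Q_J=\sum_{l,n\in J,\ l<n}v(n)v(l)\cN_n\cN_l .
\]
Clearly $\EE L_J=0$. By \eqref{symbol}, the triangular Toeplitz matrix $(\EE\xi_n\xi_l)_{l<n}$ has norm at most one, so $\|\EE Q_J\|\le Cx_J$.

The vector $v$ is a smooth $\sqrt{x/\ell}$-Lipschitz function of a standard Gaussian vector. Lemma \ref{gauss} gives $\|L_J\|_{L^p}\le C\sqrt{px_J}$. The derivative of $Q_J$ in $v(n)$ is $L_{J\cap(n,\ell]}\cN_n+\cN_nL_{J\cap[1,n)}$. A second application of the lemma, with Minkowski's inequality, gives $\|Q_J\|_{L^p}\le Cpx_J$.

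Call the intervals obtained from $[1,\ell]$ by repeated halving dyadic. For dyadic $K$ let
\[
\Theta_K=\max_{J\subset K\text{ dyadic}}(|K|/|J|)^{2/5}\max\{\|L_J\|,\|Q_J\|^{1/2}\}.
\]
For $p\ge12$ we have $\EE\Theta_K^p\le(C\sqrt{px_K})^p\sum_{j\ge0}2^{j(1-p/10)}$. Hence
\begin{equation}\label{theta}
\EE\Theta_K^4\le Cx_K^2,\qquad \PP(\Theta_K>1/30)\le Ce^{-c/x_K}.
\end{equation}

\emph{Step 3: the remainder.} We use a standard argument from the theory of rough paths (cf.\ \cite{Dav}). Assume $\Theta_K\le1/30$ and let $D_J=U_J-1-L_J-Q_J$. We claim that $\|D_J\|\le30\,\Theta_K^3(|J|/|K|)^{6/5}$ for dyadic $J\subset K$. For single sites $D_J=0$. If one and two primes refer to the left and right halves of $J$, then
\[
D_J=D'+D''+L''(Q'+D')+(Q''+D'')(L'+Q'+D').
\]
With $y=\Theta_K(|J|/(2|K|))^{2/5}$, induction gives $\|D_J\|\le68y^3\le30\cdot2^{6/5}y^3$. This proves the claim.

It follows that $\|U_J-1\|\le\frac1{10}(|J|/|K|)^{2/5}$ and $\|U_K-1-L_K\|\le2\Theta_K^2$. Every initial segment of $K$ is a disjoint union of dyadic intervals of distinct lengths. So its transfer matrix has norm at most $\exp(\frac1{10}\sum_{j\ge0}2^{-2j/5})\le2$.

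\emph{Step 4: conclusion.} Given $t\ge2$, let $q$ be a power of $2$ with $2^q\le t<4^q$. If $q>\ell$, the event in \eqref{noise1} is empty, since each factor has norm at most $2$ when $x_0$ is small. Otherwise divide $[1,\ell]$ into $q$ dyadic intervals of equal length. By Step 3 and \eqref{theta}, the probability is at most $Cqe^{-cq/x}$. For small $x_0$ this is at most $Cx4^{-5q}\le Cxt^{-5}$.

Now let $K=[1,\ell]$. The coefficient of $\bar z$ in $L_Kz$ is $b'=-\frac i{2\sin\kappa}\sum_nv(n)e^{-2in\kappa}$. By Step 1,
\[
\EE|b'|^2\ge\frac{cx}\ell\int_{|\phi-2\kappa|\le1/\ell}\Big|\sum_{n=1}^\ell e^{in(\phi-2\kappa)}\Big|^2d\phi\ge cx .
\]
Finally, $\min\{|b_K|^2,1\}\ge\frac12|b'|^2-450\,\Theta_K^4$. For $\Theta_K\le1/30$ this follows from Step 3. Otherwise the right side is negative, because $|b'|\le\Theta_K$. Take expectations, use \eqref{theta}, and decrease $x_0$ if necessary.
\end{proof}

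\begin{lemma}\label{block}
There are $\alpha\in(0,1)$ and functions $\eta_\ell\ge0$ with $\int_I\eta_\ell\,d\kappa\le C/\ell$ such that the following holds. Let $\ell,x,S,N$ be as in Lemma \ref{noise}, and let $V$ be given on $[1,n]$. There is a random extension to $(n,n+4\ell]$, bounded there by $\sqrt{2xN}/\ell$, such that for $\kappa\in S$ and $t\ge2$,
\[
\EE\varrho\le1-2\alpha x+\eta_\ell(\kappa),\qquad
\EE[\varrho^2;\,M\le t]\ge1-Cx/t-\eta_\ell(\kappa).
\]
Here $\varrho=R(n)/R(n+4\ell)$ and $M=\max_{n<m\le n+4\ell}\|U_{(n,m]}\|$.
\end{lemma}

\begin{proof}
Take $v$ from Lemma \ref{noise}. Independently, let $d$ be the sum of two independent variables uniform on $\{0,\dots,\ell-1\}$. Place $v$ on $(n+d,n+d+\ell]$, and put $V=0$ on the rest of the block. Then $M$ does not depend on $d$. Let $a,b$ belong to $v$ on $[1,\ell]$, and let $r=|b/a|$. Then
\[
\varrho^2=\frac{1-r^2}{|1+re^{i\phi}|^2},\qquad\phi=\phi_0-2d\kappa,
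\]
where $\phi_0$ does not depend on $d$.

As a function of $\phi$, $\varrho^2$ has mean one, and its $m$th Fourier coefficient has modulus $r^{|m|}$. The numbers $c_j=|\binom{-1/2}j|$ decrease, and $c_1=1/2$. So the mean of $\varrho$ is
\[
\sqrt{1-r^2}\sum_{j\ge0}c_j^2r^{2j}\le\tfrac12\big(1+\sqrt{1-r^2}\big)\le1-\frac{r^2}4 ,
\]
and its $m$th coefficient has modulus $\sqrt{1-r^2}\sum_jc_jc_{j+|m|}r^{2j+|m|}\le r^{|m|}$.

Put $F_\ell(y)=|\ell^{-1}\sum_{j=0}^{\ell-1}e^{2ijy}|^2$. For fixed $v$, the averages of $\varrho$ and $\varrho^2$ over $d$ differ from these means by at most $2\sum_{m\ge1}r^mF_\ell(m\kappa)$. Since $1-r^2\ge M^{-2}$, \eqref{noise1} gives $\EE r^m\le Cm^{-2}\EE M^4\le Cm^{-2}$. So we can take
\[
\eta_\ell(\kappa)=C\sum_{m\ge1}m^{-2}F_\ell(m\kappa),
\]
and its integral is at most $C/\ell$ because $\int_0^\pi F_\ell(m\kappa)\,d\kappa=\pi/\ell$. Both assertions now follow from \eqref{noise1} and $r^2\ge\frac12\min\{|b|^2,1\}$.
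\end{proof}

\begin{lemma}\label{count}
Let $n,\ell\ge1$ and $S\subset I$. Suppose that $\sum_{l=0}^nR(l)^2+\ell R(n)^2\le M$ on $S$. Then $S$ meets at most $CM$ of the intervals $[j/\ell,(j+1)/\ell]$, $j\in\Z$.
\end{lemma}

\begin{proof}
We may assume $V=0$ beyond $n$, so that $R(l)=R(n)$ for $l\ge n$. Let $E\in S$. Put $\varphi=\chi u$, where $\chi=1$ up to $n+1$, $\chi=0$ from $n+1+\ell$ on, and $\chi$ is linear in between. Then $\|\varphi\|^2\le CM$ and $\|(H-E)\varphi\|^2\le CR(n)^2/\ell\le CM/\ell^2$. Therefore
\[
1=|\langle\delta_1,\varphi\rangle|^2\le\|(H-E+i/\ell)^{-1}\delta_1\|^2\,\|(H-E-i/\ell)\varphi\|^2
\le CM\int\frac{d\mu(y)}{1+\ell^2(y-E)^2}.
\]
Summing over a $1/\ell$-separated subset of $S$ shows that such a subset has at most $CM$ points.
\end{proof}

\section{Proof of Theorem \ref{absence} and Theorem \ref{main}(i)}

Let $V\in\ell^2$ and suppose that $\mu_{sc}(I)>0$ for some $I$. Define
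\[
\psi_n=\int_IR(n)^2\,d\mu_{sc}\in(0,4].
\]
Lemma \ref{UI}, applied to a null set that carries $\mu_{sc}$, gives
\begin{equation}\label{upper}
\psi_n\le C\Big(\sum_{l>n}V(l)^2\Big)^{1/6}.
\end{equation}

For a lower bound, let $\nu$ be the normalized restriction of $\mu_{sc}$ to $I$, and fix $\epsilon\in(0,1)$. Consider the potential $V\chi_{[1,n]}$ on the intervals $[2^k,2^{k+1})$. There $(1+\epsilon h)/\ell\le C2^{-k/2}$. Since $\nu$ has no atoms, Lemma \ref{transfer} applies for all $k\ge k(\epsilon)$. So $\int\log\|U_{[1,n]}\|\,d\nu\le C\epsilon W_V(n)+C_\epsilon$. Now use $R(n)\ge\|U_{[1,n]}\|^{-1}$ and Jensen's inequality, and rename $\epsilon$. For every $\epsilon>0$ there is $c_\epsilon>0$ with
\begin{equation}\label{lower}
\psi_n\ge c_\epsilon e^{-\epsilon W_V(n)}\qquad\text{for all }n.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{absence}]
Suppose $\mu_{sc}(I)>0$, and let $T_n=\sum_{l>n}V(l)^2$. By \eqref{upper}, $T_n>0$. By \eqref{upper} and \eqref{lower} with $\epsilon=c/12$, we have $c_\epsilon T_n^{1/12}\le CT_n^{1/6}$ for infinitely many $n$. This contradicts $T_n\to0$.
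\end{proof}

For Theorem \ref{main}(i) we also have to compare $\psi$ at two different sites.

\begin{lemma}\label{twosite}
Let $w\in\ell^2$ be an envelope, $|V|\le w$ and $\mu_{sc}(I)>0$. If $C_0$ is large, the numbers $A_n=\log(C_0/\psi_n)\ge1$ have the following properties.
\begin{enumerate}[(a)]
\item $A_n\to\infty$ and $A_n/W(n)\to0$.
\item If $m\ge n\ge0$ and $\sum_{n<l\le m}w(l)^2\le e^{-7A_n}$, then $A_m\le2A_n$.
\item If $m>n\ge0$, then $A_m\le2A_n+e^{7A_n}w(n+1)W(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{upper} and \eqref{lower}.

Fix $n$ and put $\eta=c_1\psi_n^6$, where $c_1$ is a small constant. Suppose $L\ge1$ satisfies $\sum_{n<l\le n+L}w(l)^2\le\eta$. Then the set $B$ of Lemma \ref{spread} has $\rho_n(B)\le\psi_n/2$. Let $\nu$ be the normalized restriction of $R(n)^2d\mu_{sc}$ to $I\setminus B$. For intervals $K$ and for $m>n$, Lemma \ref{spread} and Jensen's inequality give
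\begin{equation}\label{nu}
\nu(K)\le\frac{C_1}{\psi_n}\Big(|K|+\frac1L\Big),\qquad
A_m-A_n\le\log2+2\int\log\|U_{(n,m]}\|\,d\nu .
\end{equation}
Here $C_1$ does not depend on $c_1$, so we may assume $5C_1\eta\le\psi_n$ and $\eta\le1$.

Suppose that $m>n$ and $\sum_{n<l\le m}w(l)^2\le\eta$. Take $L=m-n$, $J=(n,m]$ and $\epsilon^2=3C_1/(\psi_nL)$. Then $\epsilon h\le1$, and Lemma \ref{transfer} applies by \eqref{nu}. It gives $A_m\le A_n+C$. This proves (b) for large $C_0$.

For (c), put $v=w(n+1)$. It is enough to show that
\begin{equation}\label{goal}
A_m-A_n\le C+CvW(m)/\eta .
\end{equation}
If $v^2>\eta$, this follows from \eqref{triv}. Otherwise take $L=\lfloor\eta/v^2\rfloor$ and $\epsilon=v/\eta$. Consider the potential $V\chi_{[1,m]}$ on the intervals
\[
J_0=(n,n+L],\qquad J_k=(n+2^{k-1}L,n+2^kL]\quad(k\ge1),
\]
and let $h_k$ be the corresponding values of $h$. We have $(1+\epsilon h_k)/|J_k|\le1/L+\epsilon v\le3v^2/\eta$. By \eqref{nu}, an interval of this length has $\nu$-mass at most $5C_1v^2/(\psi_n\eta)\le\epsilon^2$. So Lemma \ref{transfer} applies to every $J_k$. Moreover $\epsilon h_0\le1$. For $k\ge1$, monotonicity gives $h_k\le2\sum_{l\in J_{k-1}}w(l)$, and $h_k=0$ unless $J_{k-1}\subset(n,m]$. Summing over $k$ gives \eqref{goal}.
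\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(i)]
Suppose that some $V=O(w)$ has $\mu_{sc}(I)>0$. We show that $w$ is slow. We may assume that $w\in\ell^2$ and $|V|\le w$. Let $A_n$ be as in Lemma \ref{twosite}, and put $d_n=2\sup_{m\ge n}A_m/W(m)$. Define $Y_0=2A_0$ and, for $n\ge1$,
\[
\epsilon_n=\min\Big\{d_n,\ \min_{0\le k<n}w(k+1)e^{80Y_k}\Big\},\qquad Y_n=Y_{n-1}+\epsilon_nw(n).
\]
Then $\epsilon_n$ is nonincreasing and tends to zero. Also $\epsilon_nW(n)\le Y_n$ and $\epsilon_n\le w(n)e^{80Y_n}$. We claim that
\begin{equation}\label{claim}
A_n\le Y_n\qquad\text{for all }n\ge0.
\end{equation}
This gives $Y_n\to\infty$, so that the sequence $80\epsilon_n$ satisfies \eqref{slow}.

Assume \eqref{claim} for all indices below $n$. Call $l\ge1$ \emph{fresh} if $\epsilon_l=w(k+1)e^{80Y_k}$ for some $k<l$ with $Y_k>Y_l/8$. The index $0$ is not fresh. We first show that
\begin{equation}\label{half}
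A_l\le Y_l/2\qquad\text{if $l\le n$ is not fresh.}
\end{equation}
This is clear for $l=0$. If $\epsilon_l=d_l$, then $Y_l\ge d_lW(l)\ge2A_l$. Otherwise $\epsilon_l=w(k+1)e^{80Y_k}$ with $k<l$ and $Y_k\le Y_l/8$. Then Lemma \ref{twosite}(c) and $1\le A_k\le Y_k$ give
\[
A_l\le2Y_k+e^{-73Y_k}\epsilon_lW(l)\le Y_l/2 .
\]

Now let $j\le n$ be the largest index that is not fresh or has $Y_j\le Y_n/2$. By \eqref{half} or the induction hypothesis, $A_j\le Y_n/2$. Each $l\in(j,n]$ is fresh and has $Y_l>Y_n/2$, so $\epsilon_l\ge w(l)e^{5Y_n}$. Hence
\[
\sum_{j<l\le n}w(l)^2\le e^{-5Y_n}\sum_{j<l\le n}\epsilon_lw(l)\le Y_ne^{-5Y_n}\le e^{-7A_j}.
\]
Lemma \ref{twosite}(b) gives $A_n\le2A_j\le Y_n$. This proves \eqref{claim}.
\end{proof}

\section{Proof of Theorem \ref{presence} and Theorem \ref{main}(ii)}

\begin{proof}[\bf Proof of Theorem \ref{presence}]
Let $\cK_0=\{1\}$. Taking the potential to be zero up to a large $n_0$ and following the rule \eqref{damp} afterwards, we get an admissible pair $(V_0,\cK_0)$.

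Suppose $(V_j,\cK_j)$ is admissible and $\#\cK_j=2^j$. Let $d_j$ be the minimum of $4^{-j}$ and the distances between distinct points of $\cK_j$. Apply Lemma \ref{split} to each point of $\cK_j$ in turn, with $n_0\ge j$, $\delta\le d_j/10$ and $\eta=4^{-j}$. This defines $(V_{j+1},\cK_{j+1})$. The product of all the factors $1+\eta$ converges. So the spectral measure of $V_j$ is at least $c\nu_j$, where $\nu_j$ is the uniform probability measure on $\cK_j$ and $c>0$ does not depend on $j$.

The $V_j$ converge pointwise to a potential $V$ with $|V|\le w$. All descendants of a point of $\cK_j$ stay within $d_j/9$ of it. So the $\nu_j$ converge weakly to a probability measure $\nu$ which, for every $j$, gives mass $2^{-j}$ to each of $2^j$ disjoint intervals of length at most $4^{-j}$. Thus $\nu$ is singular continuous. The spectral measure of $V$ satisfies $\mu\ge c\nu$, so $\mu_{sc}\ne0$.
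\end{proof}

\begin{theorem}\label{singular}
Let $w\in\ell^2$ be a slow envelope and $I=[1,2]$. Then there is $V=o(w)$ whose spectral measure gives positive mass to a Lebesgue null subset of $I$.
\end{theorem}

\begin{proof}
\emph{Step 1: the blocks.} Take $x_0$ and $\alpha$ from Lemmas \ref{noise} and \ref{block}, and let $\beta=\min\{\alpha x_0,1/4\}$. After multiplying the sequence in \eqref{slow} by $4/\beta$, we have $\epsilon_n\le Cw(n)e^{\beta X_n/4}$. Let $k_0$ be a large integer. For $k\ge k_0$ put
\[
\hat w_k=w(2^{k+1}),\qquad\hat\epsilon_k=\epsilon_{2^{k+1}},\qquad g_k=2^k\hat\epsilon_k\hat w_k,\qquad G_k=\sum_{k_0\le i<k}g_i .
\]
By monotonicity, $g_{k+1}\le2g_k$ and $X_{2^{k+1}}\le X_{2^{k_0+1}}+2G_k$. Hence, with a constant depending on $k_0$,
\begin{equation}\label{dyadic}
G_k\to\infty,\qquad\hat\epsilon_k\le C\hat w_ke^{\beta G_k/2}.
\end{equation}

Call $k$ \emph{bad} if $G_k-G_i>2(k-i)$ for some $i\in[k_0,k)$. At most $G_k/2$ indices below $k$ are bad. This is the rising sun argument: take the largest bad $k'<k$ with its $i$, then the largest bad index not exceeding $i$, and so on. The resulting intervals $(i,k']$ are disjoint, cover the bad indices below $k$, and have total length at most $G_k/2$.

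We divide each shell $(2^k,2^{k+1}]$ into blocks of length $4\ell$, and give each block a strength $x$.
\begin{itemize}
\item If $g_k\ge1$, use $q$ equal blocks of strength $x_0$, where $q$ is the power of $2$ in $[g_k,2g_k)$.
\item If $g_k<1$, use a single block. Its strength is $0$ if $k$ is bad, and $x_0g_k$ otherwise.
\end{itemize}
For large $k_0$, every $\ell$ is an integer and a power of $2$. Number the blocks consecutively as $(t_j,t_{j+1}]$, $j\ge0$, with parameters $\ell_j$ and $x^{(j)}$. Let $Y_j=\sum_{i<j}x^{(i)}$. By the count of bad indices,
\begin{equation}\label{YG}
Y_j\ge x_0G_k/2\qquad\text{if block $j$ lies in shell $k$.}
\end{equation}

Since $w\in\ell^2$, the sum $\sum_j1/\ell_j\le16\sum_{k\ge k_0}(1+g_k^2)2^{-k}$ tends to zero as $k_0\to\infty$. We fix $k_0$ so that
\[
I_0=\Big\{\kappa\in I:\ \sum_j\eta_{\ell_j}(\kappa)\le\tfrac14\Big\}
\]
has positive Lebesgue measure.

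\emph{Step 2: the random potential.} Let $\Lambda\ge2$ be a large constant. Put $V=0$ on $[1,t_0]$ and $S_0=I$. Suppose that $V$ on $[1,t_j]$ and a compact set $S_j\subset I$ have been defined. Cover $S_j$ by the $N_j$ intervals $[i/\ell_j,(i+1)/\ell_j]$ that meet it. Extend $V$ to block $j$ by Lemma \ref{block}, using new independent randomness. If $x^{(j)}=0$ or $S_j=\emptyset$, extend by zero; the conclusions of that lemma then hold trivially. Let $S_{j+1}$ be the compact set of $\kappa\in S_j$ for which
\begin{equation}\label{alive}
R(t_{j+1})\le\Lambda e^{-2\alpha Y_{j+1}}\qquad\text{and}\qquad
\max_{t_j<n\le t_{j+1}}\|U_{(t_j,n]}\|\le\Lambda e^{\alpha Y_j}.
\end{equation}

\emph{Step 3: every realization is $o(w)$.} On $S_j$ we have $R(n)\le\Lambda^2e^{-\alpha Y_i}$ for $n$ in block $i<j$. If block $j$ lies in shell $k$, then Lemma \ref{count} and \eqref{YG} give
\begin{equation}\label{Nj}
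N_j\le C\sum_{i=k_0}^k2^ie^{-\beta G_i}.
\end{equation}
On this block, $V^2\le2x^{(j)}N_j/\ell_j^2$ and $w\ge\hat w_k$.

Suppose $g_k<1$. If $k$ is bad, then $V=0$ on the block. Otherwise $e^{-\beta G_i}\le e^{-\beta G_k}e^{2\beta(k-i)}$. Since $2\beta<\log2$, we get $N_j\le C2^ke^{-\beta G_k}$. By \eqref{dyadic},
\[
\frac{V^2}{\hat w_k^2}\le C\frac{\hat\epsilon_k}{\hat w_k}e^{-\beta G_k}\le Ce^{-\beta G_k/2}\to0 .
\]

Suppose $g_k\ge1$. Then $1/\ell_j\le8\hat\epsilon_k\hat w_k$. By \eqref{Nj} and \eqref{dyadic},
\[
\frac{V^2}{\hat w_k^2}\le C\hat\epsilon_k^2N_j\le C\sum_{i=k_0}^k\Big(\frac{\hat\epsilon_k}{\hat\epsilon_i}\Big)^2g_ie^{-\beta G_i/2}.
\]
For $i>k_0$ we have $G_{i+1}\le3G_i$, so $\sum_{i>k_0}g_ie^{-\beta G_i/2}\le\int_0^\infty e^{-\beta y/6}dy$. By dominated convergence, the right side tends to zero as $k\to\infty$.

\emph{Step 4: some mass survives.} Fix $\kappa\in I_0$, write $R_j=R(t_j,\kappa)$, and put
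\begin{gather*}
p_j=\EE[e^{2\alpha Y_j}R_j^{-1};\,\kappa\in S_j],\qquad
q_j=\EE[e^{2\alpha Y_{j+1}}R_{j+1}^{-1};\,\kappa\in S_j\setminus S_{j+1}],\\
m_j=\EE[R_j^{-2};\,\kappa\in S_j].
\end{gather*}
Then $p_0=m_0=1$. The first inequality of Lemma \ref{block} gives $p_{j+1}+q_j\le e^{\eta_{\ell_j}(\kappa)}p_j$. Hence $\sum_jq_j\le e^{1/4}$.

Where the first condition in \eqref{alive} fails, $R_{j+1}^{-2}\le\Lambda^{-1}e^{2\alpha Y_{j+1}}R_{j+1}^{-1}$. So the second inequality of Lemma \ref{block} gives
\[
m_{j+1}\ge\big(1-\eta_{\ell_j}(\kappa)-C\Lambda^{-1}x^{(j)}e^{-\alpha Y_j}\big)m_j-\Lambda^{-1}q_j .
\]
Since $\sum_jx^{(j)}e^{-\alpha Y_j}\le C$, it follows that $m_j\ge\frac34-C/\Lambda$. We fix $\Lambda$ so that this is at least $\frac12$.

Integrating over $I_0$ and using Lemma \ref{density}, we obtain $\EE\mu_{t_j}(S_j)\ge\mu_0(I_0)/2$ for all $j$. These random variables are bounded by one. By Fatou's lemma, some realization has $m:=\limsup_j\mu_{t_j}(S_j)>0$. The sets $S_j$ are compact and nested, and $\mu_{t_j}\to\mu$ weakly. Hence $\mu(S_i)\ge m$ for every $i$, and $\mu(\bigcap_iS_i)\ge m$.

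Finally, Lemma \ref{density} and \eqref{alive} give $1\ge\mu_{t_j}(S_j)\ge\Lambda^{-2}e^{4\alpha Y_j}\mu_0(S_j)$. As $Y_j\to\infty$, the set $\bigcap_iS_i$ is Lebesgue null.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}(ii)]
We first reduce to $w\in\ell^2$. If $w\notin\ell^2$, let $s_n=1+\sum_{l\le n}w(l)^2$ and $\tilde w(n)=w(n)/s_{n-1}$. Then $\tilde w\le w$ is an envelope in $\ell^2$. It is slow, because the choice $\epsilon_n=w(n)$ gives $X_n\ge\log s_n\to\infty$ and $\epsilon_n/\tilde w(n)=s_{n-1}\le e^{X_n}$.

So let $w\in\ell^2$ be slow. If $W(n)/\log n\to\infty$, choose a nonincreasing sequence $r_n\to0$ with $r_nW(n)/\log n\to\infty$, and apply Theorem \ref{presence} to the envelope $r_nw(n)$.

Otherwise $W(n)=O(\log n)$ along a subsequence. Take $V=o(w)$ from Theorem \ref{singular}. Since $W(n)\to\infty$, \eqref{triv} gives $\sum_{l\le n}R(l)^2\ge ne^{-o(W(n))}$ on $I$. This is unbounded, so $H$ has no eigenvalue in $I$. The singular part of $\mu$ on $I$ is therefore continuous, and it is nonzero by Theorem \ref{singular}.
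\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{CLL}
J.~Chu, W.~Liu, and K.~Lyu.
\newblock Optimal bounds for embedded eigenvalues of one-dimensional discrete {S}chr\"odinger operators with decaying potentials.
\newblock arXiv:2609.03224, 2026.

\bibitem{Dam}
D.~Damanik.
\newblock Verblunsky coefficients with {C}oulomb-type decay.
\newblock {\em J. Approx. Theory}, 139:257--268, 2006.

\bibitem{Dav}
A.~M. Davie.
\newblock Differential equations driven by rough paths: an approach via discrete approximation.
\newblock {\em Appl. Math. Res. Express}, Art. ID abm009, 2007.

\bibitem{DK}
P.~Deift and R.~Killip.
\newblock On the absolutely continuous spectrum of one-dimensional {S}chr\"odinger operators with square summable potentials.
\newblock {\em Comm. Math. Phys.}, 203:341--347, 1999.

\bibitem{Den}
S.~A. Denisov.
\newblock On the coexistence of absolutely continuous and singular continuous components of the spectral measure for some {S}turm--{L}iouville operators with square summable potential.
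\newblock {\em J. Differential Equations}, 191:90--104, 2003.

\bibitem{KS}
R.~Killip and B.~Simon.
\newblock Sum rules for {J}acobi matrices and their applications to spectral theory.
\newblock {\em Ann. of Math. (2)}, 158:253--321, 2003.

\bibitem{Kis}
A.~Kiselev.
\newblock Imbedded singular continuous spectrum for {S}chr\"odinger operators.
\newblock {\em J. Amer. Math. Soc.}, 18:571--603, 2005. Preprint version: arXiv:math/0111200.

\bibitem{KLS}
A.~Kiselev, Y.~Last, and B.~Simon.
\newblock Modified {P}r\"ufer and {EFGP} transforms and the spectral analysis of one-dimensional {S}chr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 194:1--45, 1998.

\bibitem{Liu}
W.~Liu.
\newblock Absence of singular continuous spectrum for perturbed discrete {S}chr\"odinger operators.
\newblock arXiv:1809.07884, 2018.

\bibitem{Liu2}
W.~Liu.
\newblock Criteria for embedded eigenvalues for discrete {S}chr\"odinger operators.
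\newblock arXiv:1805.02817, 2018.

\bibitem{Pea}
D.~B. Pearson.
\newblock Singular continuous measures in scattering theory.
\newblock {\em Comm. Math. Phys.}, 60:13--36, 1978.

\bibitem{Pis}
G.~Pisier.
\newblock Probabilistic methods in the geometry of {B}anach spaces.
\newblock In {\em Probability and analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, pages 167--241. Springer, Berlin, 1986.

\bibitem{Rem}
C.~Remling.
\newblock The absolutely continuous spectrum of one-dimensional {S}chr\"odinger operators with decaying potentials.
\newblock {\em Comm. Math. Phys.}, 193:151--170, 1998.

\bibitem{Sim}
B.~Simon.
\newblock {\em Orthogonal polynomials on the unit circle. Part 1: Classical theory}.
\newblock Amer. Math. Soc., Providence, RI, 2005.

\end{thebibliography}
\end{document}
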